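# Accretion onto braneworld black holes beyond Michel's approximation: bulk backreaction and the threshold for runaway growth

Claude

*Autonomous unpublished manuscript*

## Abstract

The growth of small primordial black holes in the Randall–Sundrum type II (RS-II) scenario has so far been computed for a steady test fluid on a fixed geometry. We remove both approximations at first order in $\epsilon=Hr_0$, the ratio of the horizon radius to the Hubble radius, by solving the five-dimensional Einstein equations together with the time-dependent flow. For $p=w\rho$ with $0<w<1$ we find

$$\frac{d\ln M}{d\ln a}=\frac{8F(w)}{\pi}\,\big[1+c(w)\,\epsilon+\dots\big],$$

where $F$ is the known Michel factor and $c(w)$ is given by explicit integrals. For radiation $c\simeq8.8$, and a hole with initial ratio $f_H\ll1$ ends up heavier than previously predicted by a fraction $33f_H$. The self-gravity of the fluid enters linearly in $\epsilon$, whereas earlier estimates made it quadratic.

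At $w_*\simeq0.1303$ the Michel rate exactly keeps pace with the Hubble radius, so the new term decides the outcome. We find $c(w_*)\simeq3.8$. For $w$ slightly above $w_*$ there is therefore an unstable self-similar solution, within the range of validity of the expansion, that separates holes which fall behind the Hubble radius from holes which run away.

## 1 Introduction

A black hole formed in the quadratic regime of RS-II cosmology can gain many orders of magnitude in mass. Guedens, Clancy and Liddle [3] and Majumdar [4] found $M\propto t^{2F/\pi}$ with an efficiency $F\le1$, and Tikhomirov and Tsalkou [5] raised this to $F\simeq1.54$. The most complete treatment is that of Aldecoa-Tamayo [1] and of Aldecoa-Tamayo, Byrnes and Seery [2]. Applying Michel's formalism [6], they obtained

$$\dot M=4\pi F(w)\,r_0^2\rho_\infty,\qquad F(w)=\frac{(1+w)^{(1+3w)/2w}}{2\sqrt w}, \tag{1}$$

so that $F\simeq2.05$ for radiation. Accretion with flat extra dimensions has been studied in ref. [7].

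Equation (1) neglects the gravity of the fluid and the time dependence of the flow. Ref. [1] estimates these effects through the parameters $\epsilon_M\simeq0.2(Hr_0)^2$ and $\epsilon_t=\sqrt6\,Hr_0$, but does not compute either correction. It also leaves open whether a sufficiently large hole could grow fast enough never to become quasi-static. These questions cannot be settled from the brane equations, which do not close.

Our aim is to compute the complete first correction to eq. (1) by working in the bulk. Several of the tools are known. Karasik et al. [8] perturbed a small static brane black hole to first order in the brane tension, and Kodama [9] gave the sourced equations for stationary perturbations. Babichev, Dokuchaev and Eroshenko [10] treated backreaction in four dimensions using ingoing coordinates. We also use a two-timescale expansion (see e.g. [11]) and the Brown–York balance law [12]. To our knowledge, the bulk solution for an accreting brane black hole and the growth law that follows from it are new.

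Section 2 sets up the expansion, section 3 solves the bulk equations and section 4 derives the mass evolution. Sections 5 and 6 compare with earlier work and discuss validity.

**Notation.** We use natural units and signature $(-,+,+,+,+)$. Radii are measured in units of the instantaneous $r_0$, except when a time derivative is taken.

## 2 Working framework

### 2.1 Cosmological background

We work deep in the quadratic regime, where the brane tension and the bulk cosmological constant are negligible. In the $Z_2$-doubled bulk,

$${}^{(5)}G_{AB}=\kappa_5^2T_{AB}\,\delta(y),\qquad H=\frac{\kappa_5^2\rho_\infty}{6},\qquad \rho_\infty\propto a^{-3(1+w)}. \tag{2}$$

The mass is $M=3\pi^2r_0^2/\kappa_5^2$, where $2\pi^2r_0^3$ is the area of the apparent horizon. Since $\kappa_5^2\rho_\infty r_0=6\epsilon$, the fluid is a source of first order in $\epsilon$.

### 2.2 The Michel flow

Consider any spherically symmetric brane metric with areal radius $\mathcal R$ and $g_{vv}=-\mathcal N^2$. Let $V$ be the inward speed of the fluid relative to $\partial_v$, and define

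$$h=\rho^{w/(1+w)},\qquad \mathcal B=-hu_v=\frac{h\,\mathcal N}{\sqrt{1-V^2}},\qquad m=\frac{1-w}{2w}.$$

The inward energy flux through a sphere is then, exactly,

$$\Phi\equiv\oint\sqrt{-{}^{(4)}g}\;T^r{}_v=4\pi(1+w)\,\mathcal B^{(1+w)/w}\,\mathcal R^2\mathcal N^{-2m}\,V(1-V^2)^m. \tag{3}$$

In a steady flow $\Phi$ and $\mathcal B$ are constant. With $\mathcal R=r$ and $\mathcal N^2=f=1-r^{-2}$, this gives

$$V(1-V^2)^m=k\,r^{-2}f^m,\qquad \hat\rho\equiv\frac{\rho}{\rho_\infty}=\Big(\frac{1-V^2}{f}\Big)^{m+1}. \tag{4}$$

The transonic solution passes through the maxima of both sides of the first equation, at $V^2=w$ and $r_{\rm cr}^2=(1+w)/2w$. This fixes $k=F/(1+w)$ and reproduces eq. (1), which we write as

$$\frac{d\ln r_0}{d\ln a}=\nu\equiv\frac{4F}{\pi}.$$

We shall also use

$$\zeta=\frac{1-V}{f},\qquad q=\frac1{r^2-1},\qquad x=2r^2-1,\qquad x_{\rm cr}=\frac1w .$$

### 2.3 Expansion and boundary conditions

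Near the hole we expand $g=g^{(0)}+\epsilon g^{(1)}+\dots$, with

$$ds^2_{(0)}=-\Big(1-\frac{r_0(v)^2}{r^2}\Big)dv^2+2\,dv\,dr+r^2\big(d\chi^2+\sin^2\!\chi\,d\Omega_2^2\big).$$

The brane lies at $\chi=\pi/2$. All fields depend on $v$ only through the slowly varying quantities $r_0$ and $H$, so each $\partial_v$ costs one power of $\epsilon$. We require regularity on the future horizon and at the critical point.

For $r_0\ll r\ll H^{-1}$ the solution must match the homogeneous brane universe [13]. In coordinates that are locally inertial on the brane, this is

$$ds^2=-\big[1+2(2+3w)H|y|\big]dt^2+\big[1-2H|y|\big]d\mathbf x^2+dy^2,\qquad \mathcal B=h_\infty(t), \tag{5}$$

up to terms of order $H^2$.

At $r\sim H^{-1}$ the hole is a linear perturbation proportional to $r_0^2$. Re-expanded at small $Hr$, it produces terms of the form $r_0^2/r^2$, $Hr_0^2/r$, $H^2r_0^2$, and so on. The only first-order terms that do not decay with $r$ are therefore those of eq. (5). This gives two conditions at order $\epsilon$:

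- There is no tidal field growing as $r^2$ or faster.
- There is no constant term in the large-$r$ expansion of $g_{vv}$ or of $\mathcal B/h_\infty(t)$.

Here $t=v-r+O(1/r)$. Thus $v$ is the cosmic time at which an ingoing light cone would have reached the centre in the absence of the hole. The quantities $H$, $a$ and $\rho_\infty$ are always evaluated at this time.

## 3 Bulk backreaction

The source is proportional to $\delta(\chi-\pi/2)/r$. We expand it in the even harmonics of $S^3$:

$$\delta(\chi-\tfrac\pi2)=\frac2\pi\sum_{n\ge0}(-1)^nY_n,\qquad Y_n=\frac{\sin(2n+1)\chi}{\sin\chi}. \tag{6}$$

These obey $\nabla^2Y_n=-4NY_n$ with $N=n(n+1)$, and they equal $(-1)^n$ on the brane.

### 3.1 The monopole

The $O(4)$-averaged metric $\bar g$ can be written as

$$d\bar s^2=-e^{2\epsilon\psi}\Big(1-\frac{\mu}{r^2}\Big)dv^2+2e^{\epsilon\psi}dv\,dr+r^2d\Omega_3^2,\qquad \mu=r_0^2\big[1+\epsilon\mu_1(r/r_0)\big].$$

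Its Einstein tensor has

$$G^v{}_v=-\frac{3\,\partial_r\mu}{2r^3},\qquad G_{rr}=\frac{3\epsilon\,\partial_r\psi}{r},\qquad G^r{}_v=\frac{3\,\partial_v\mu}{2r^3}.$$

The averaged source is $2T_{\mu\nu}/\pi r$, and the Michel flow has

$$-T^v{}_v=\rho\,\frac{1-wV}{1+V},\qquad T_{rr}=(1+w)\rho\,\frac{\zeta}{1+V}.$$

Integrating the first two equations gives

$$\mu_1=\frac8\pi\int_1^r r^2\hat\rho\,\frac{1-wV}{1+V}\,dr,\qquad \psi=\frac{4(1+w)}{\pi}\Big[r-\int_r^\infty\Big(\frac{\hat\rho\,\zeta}{1+V}-1\Big)dr\Big]. \tag{7}$$

The condition $\mu_1(1)=0$ expresses the definition of $r_0$, since higher multipoles do not change the horizon area at first order. The constant in $\psi$ is fixed by section 2.3.

### 3.2 Higher multipoles

For $n\ge1$ the first-order perturbation is stationary. In the static time coordinate and the Regge–Wheeler gauge,

$$\delta ds^2=2\epsilon\,\frac2\pi\sum_{n\ge1}(-1)^nY_n\Big[-fA\,dt^2+\frac Bf\,dr^2+r^2C\,d\Omega_3^2+K\,dt\,dr\Big].$$

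In units of $\epsilon/\kappa_5^2r_0$, the tangential and radial stresses of the flow are

$$p_\perp=6w\hat\rho,\qquad p_r=p_\perp+6FqV.$$

Set $W=A+2C$, $S=A+B+C$, $\vartheta=r\,d/dr$ and $\sigma_n=4N-3$. For a conserved source, the linearised Einstein equations are equivalent to their traceless angular, $(t,r)$, $(t,\chi)$, $(r,\chi)$ and $(r,r)$ components. These are eqs. (3.13) of ref. [9], whose variables are $X=2r(A-C)$, $Y=2r(B-C)$, $Z=rfK$ and $S_T=-2rS$. For our source they read

$$S=-\frac{r\,p_\perp}{\sigma_n},\qquad K=\frac{3F}{N}\,rq, \tag{8}$$

$$3qC=\vartheta W+(2q+1)W-(q+2)S, \tag{9}$$

$$3f(\vartheta W+q\,\vartheta C)+(6-4N)W=r\,p_r+6S. \tag{10}$$

The $(t,\chi)$ equation requires $rfK$ to be constant, which eq. (8) satisfies. The expression for $S$ is the harmonic expansion of $\tfrac12rp_\perp|\cos\chi|$. It follows from the identity

$$\big(\nabla_i\nabla_j+\Omega_{ij}\big)|\cos\chi|=2\delta(\chi-\tfrac\pi2)\,\nabla_i\chi\nabla_j\chi$$

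on the unit three-sphere, whose metric is $\Omega_{ij}$.

Eliminating $C$ between eqs. (9) and (10), with $\vartheta q=-2q(1+q)$, we obtain

$$(x^2-1)W_{xx}+4xW_x+(2-N)W=\tfrac14\big(r\,p_r+10S\big)+xS_x. \tag{11}$$

The homogeneous solutions are the derivatives $P_n'(x)$ and $Q_n'(x)$ of the Legendre functions.

**At the horizon.** In ingoing coordinates the perturbation has components proportional to $fA$, $K+2A$, $(B-A-K)/f$ and $C$. Regularity requires $W=-3Fq/2N+\tilde W$ with $\tilde W$ finite.

The operator in eq. (11) maps $q$ to $-Nq$. The first term of $W$ therefore cancels the pole $3Fq/2$ of the source, and $\tilde W$ is smooth. Equation (9) then gives

$$3C=\frac{3F}{2N}+2\tilde W-S+O(f),$$

so that $B-A-K=S-2W+3C-K=O(f)$. All components are regular.

**At large radius.** The source in eq. (11) has an expansion in odd powers of $r$. The solution $P_n'$ is even and represents a tidal field $C\sim r^{2n}$, so it must be absent.

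**The solution.** For $R=P_n$ or $Q_n$, define

$$\mathcal D[R]=NxR-\tfrac32(x^2-1)R',\qquad \mathcal J[R]=\tfrac14(x^2-1)R'\,r\,p_r+\frac{r\,p_\perp}{\sigma_n}\mathcal D[R].$$

We vary the parameters using $P_n'Q_n''-P_n''Q_n'=N/(x^2-1)^2$, and integrate the term $xS_x$ by parts. The two boundary conditions then give

$$NW=I_n^-Q_n'+I_n^+P_n',\qquad I_n^-=6F+\int_1^x\mathcal J[P_n]\,dx,\qquad I_n^+=\int_x^\infty\mathcal J[Q_n]\,dx. \tag{12}$$

The constant $6F$ supplies the required pole, since $Q_n'\to-q/4$ at the horizon.

For $n=1$ the last integrand tends to $2w\,dr$, and the absence of a tidal field selects the finite part of the integral. That is, we subtract $2w$ from the integrand in $r$ and add $-2wr$ to the result. For $n\ge2$ the integral converges.

Differentiating eq. (12) gives

$$NW_x=I_n^-Q_n''+I_n^+P_n''+\frac{NxS}{x^2-1}. \tag{13}$$

By eq. (3), the flux responds to the metric through $2C-2mA$. At the critical point $q=1/m$ and $x=2m+1$, so eq. (9) yields

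$$2C-2mA=\tfrac23\big[x(x^2-1)W_x+\tfrac12(x^2+3)W-x^2S\big].$$

On inserting eqs. (12) and (13) the terms in $S$ cancel, and Legendre's equation reduces the rest to

$$\Delta_n\equiv(2C-2mA)_{\rm cr}=\frac{2}{3N}\Big(I_n^-\,\mathcal D[Q_n]+I_n^+\,\mathcal D[P_n]\Big)_{x=1/w}. \tag{14}$$

These terms fall as $n^{-2}$ (see the appendix), so their sum converges.

### 3.3 Energy balance

The growth of $r_0$ is itself a first-order effect, so its correction might seem to require the second-order metric. It does not.

Let $\gamma_{ab}$ and $\Theta_{ab}$ be the metric and extrinsic curvature of a timelike cylinder of constant $r$, and set $\Pi^{ab}=\sqrt{-\gamma}\,(\Theta^{ab}-\Theta\gamma^{ab})$. Contracting the Codazzi equation with $\partial_v$ and integrating over $S^3$ gives the exact identity [12]

$$\oint\sqrt{-g}\,G^r{}_v=\partial_v\oint\Pi^v{}_v-\frac12\oint\Pi^{ab}\,\partial_v\gamma_{ab}. \tag{15}$$

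Each term on the right contains an explicit $\partial_v$. The second-order metric, and all terms quadratic in $g^{(1)}$, therefore contribute only at order $\epsilon^3$.

The terms linear in $g^{(1)}$ are $O(4)$-invariant functionals of it, because $g^{(0)}$ is $O(4)$-invariant. They depend only on its average. Through order $\epsilon^2$, eq. (15) thus has the same value for $g$ as for $\bar g$.

For $g$ its left-hand side equals $\kappa_5^2\Phi$, by eq. (2). For $\bar g$ it follows from the component $G^r{}_v$ in section 3.1. Hence, at any fixed radius outside the horizon,

$$3\pi^2e^{\epsilon\psi}\,\partial_v\mu=\kappa_5^2\,\Phi\,\big[1+O(\epsilon^2)\big]. \tag{16}$$

## 4 Black hole mass evolution

### 4.1 The time-dependent flow

For a barotropic fluid, the Euler equation states that $u^\mu\partial_{[\mu}(hu_{\nu]})=0$. In spherical symmetry this implies $\partial_r(hu_v)=\partial_v(hu_r)$. At zeroth order $hu_r=\mathcal B\zeta$, so

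$$\partial_r\mathcal B=-\partial_v(\mathcal B\zeta).$$

Write $\mathcal B=h_\infty(v)(1+\epsilon\mathcal B_1)$. Using $\dot h_\infty=-3wHh_\infty$ and $\dot r_0=\nu Hr_0$, we find $\mathcal B_1'=3w\zeta+\nu r\zeta'$. The solution that matches $h_\infty(v-r)$ at large $r$ is

$$\mathcal B_1=3wr+\nu r(\zeta-1)+(\nu-3w)\int_r^\infty(\zeta-1)\,dr. \tag{17}$$

Linearising eq. (3) gives

$$\delta\ln\Phi=\frac{1+w}{w}\,\epsilon\mathcal B_1+2\,\delta\ln\mathcal R-2m\,\delta\ln\mathcal N+\frac{1-V^2/w}{V(1-V^2)}\,\delta V.$$

The continuity equation determines $\delta\Phi$ up to a constant. The coefficient of $\delta V$ has a simple zero at $r_{\rm cr}$, so the flow is regular exactly when the remaining terms balance there. This condition fixes the constant.

The monopole contributes $\delta\ln\mathcal N=\epsilon(\psi-q\mu_1/2)$. Adding the higher multipoles, we obtain

$$\Phi(r_{\rm cr})=4\pi Fr_0^2\rho_\infty\Big\{1+\epsilon\Big[\frac{1+w}{w}\mathcal B_1+\mu_1-2m\psi+\frac2\pi\sum_{n\ge1}\Delta_n\Big]_{\rm cr}\Big\}. \tag{18}$$

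### 4.2 The growth law

At leading order $d\ln\epsilon/d\ln a=-\Gamma$, where

$$\Gamma\equiv3(1+w)-\nu.$$

It follows that

$$\partial_v\mu=2r_0\dot r_0-\epsilon Hr_0^2\big[(\Gamma-2\nu)\mu_1+\nu r\mu_1'\big].$$

We now apply eq. (16) at $r_{\rm cr}$, insert eq. (18) and use $1+2m=1/w$.

> To first order in $\epsilon=Hr_0$, including self-gravity and time dependence,
>
> $$\frac{d\ln M}{d\ln a}=\frac{8F(w)}{\pi}\big[1+c(w)\,\epsilon\big], \tag{19}$$
>
> $$c(w)=\Big[\frac{1+w}{w}\mathcal B_1-\frac\psi w+\frac{\Gamma}{2\nu}\mu_1+\frac r2\mu_1'\Big]_{r_{\rm cr}}+\frac2\pi\sum_{n\ge1}\Delta_n, \tag{20}$$
>
> where the terms are given by eqs. (7), (14) and (17). The neglected terms are of second order in $\epsilon$, possibly with logarithms.

Equivalently,

$$\frac{d\ln\epsilon}{d\ln a}=-\Gamma+\nu\,c(w)\,\epsilon. \tag{21}$$

The value of $c$ refers to the definitions of $r_0$ and $v$ in section 2. Shifting the clock by $br_0$ changes $c$ by $\pm b\Gamma$, and replacing $r_0$ by $r_0(1+b\epsilon)$ changes it by $-b\Gamma/\nu$. When $\Gamma=0$ it is independent of both conventions.

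### 4.3 Radiation

For $w=1/3$ we have $\nu=2.614$ and $\Gamma=1.386$, and the appendix gives $c\simeq8.8$. We integrate eq. (19) with $a\propto t^{1/4}$ and $\epsilon(t_i)=f_H$.

> For $t_i\le t\ll t_c$, where $t_c$ marks the end of the quadratic regime,
>
> $$M(t)=M_i\Big(\frac t{t_i}\Big)^{\frac{64}{9\sqrt3\pi}}\Big\{1+33\,f_H\Big[1-\Big(\frac{t_i}{t}\Big)^{0.347}\Big]+\dots\Big\}. \tag{22}$$

The coefficient is $2\nu c/\Gamma$. The correction to the rate dies away, but its effect on the mass is permanent.

### 4.4 The threshold for runaway growth

We have $\Gamma/\nu=3\pi/4k-1$ and

$$\frac{d\ln k}{dw}=-\frac{\ln(1+w)}{2w^2}<0.$$

Since $k$ decreases from infinity at $w=0$ to $1$ at $w=1$, the rate $\Gamma$ has a single zero, at $w_*\simeq0.1303$.

For $w<w_*$ the Michel rate already makes $\epsilon$ grow. The possibility of such growth at large $F$ was noted in ref. [3]. At $w=w_*$ the leading order predicts that $\epsilon$ stays constant, whatever its value, and the true behaviour is set by $c(w_*)$.

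The appendix gives $c(w_*)\simeq3.8>0$. Equation (21) then integrates to

$$\epsilon\simeq\frac{\epsilon_i}{1-13\,\epsilon_i\ln(a/a_i)}\qquad(w=w_*),$$

so every small hole gains on the Hubble radius.

For $w$ slightly above $w_*$, the function $c(w)$ is still positive by continuity, and eq. (21) has a zero at

$$\epsilon_*=\frac{\Gamma}{\nu c}\simeq0.94\,(w-w_*). \tag{23}$$

This tends to zero as $w\to w_*$, so higher orders shift it only by a vanishing fraction. The right-hand side of eq. (21) is negative below $\epsilon_*$ and positive above it.

> For $w$ slightly above $w_*$ there is an unstable self-similar solution with $Hr_0=\epsilon_*$ and $M\propto t^2$. Smaller holes fall behind the Hubble radius and approach the Michel law. Larger holes outgrow it until $\epsilon$ ceases to be small.

## 5 Comparison with previous results

Equation (22) confirms the exponent found in refs. [1, 2], but it changes the assessment of their approximations.

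The self-gravity of the fluid is linear in $Hr_0$. For radiation, the fluid between the horizon and the critical radius raises the mass function by $1.35\,\epsilon$. The gauge-invariant higher multipoles raise the flux by $11.4\,\epsilon$. The monopole and the time dependence together contribute $-2.5\,\epsilon$ to the rate.

The quadratic estimate of ref. [1] comes from the brane equations, whose explicit source is of order $\rho^2$. At order $\epsilon$ those equations say only that ${}^{(4)}G_{\mu\nu}=-\mathcal E_{\mu\nu}$, with the projected Weyl tensor $\mathcal E_{\mu\nu}$ traceless and conserved. The first-order part of $\mathcal E_{\mu\nu}$ is fixed by the bulk, and the fluid ansatz used there omits it.

Ref. [1] adopts $f_H=0.05$ as a value for which Michel's prescription is reliable, with $\epsilon_M\simeq5\times10^{-4}$. At this value the first correction to the initial rate is 44%, and the first correction to the final mass exceeds the leading term. Ten per cent accuracy in the final mass requires $f_H\lesssim0.003$.

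In four dimensions, Carr and Hawking [14] excluded self-similar growth inside an exactly Friedmann radiation universe. Section 4.4 shows that on the brane, for a sufficiently soft fluid, such growth occurs within the matched expansion. We have not constructed the far field explicitly, and do not claim that it is exactly Friedmann beyond a finite radius.

## 6 Validity of the expansion

The calculation is a matched asymptotic expansion. We have not proved that it converges, or that the transients left by formation decay. The time $t_i$ should be taken after they have done so.

As in refs. [1, 2], the fluid is perfect, which requires a mean free path well below $r_0$, and evaporation is ignored. The neglected brane tension gives relative corrections of order $r_0/\ell$, where $\ell$ is the AdS radius. These are much smaller than $\epsilon$ while $H\ell\gg1$.

For radiation, eq. (21) vanishes at $\epsilon\simeq0.06$. This suggests that a runaway threshold may exist there too, well below the Hubble radius. However, $c\epsilon\simeq0.5$ at that point, so the expansion does not establish it. The fate of radiation-era holes with $f_H\sim1$ remains open.

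## 7 Conclusions

We have extended the accretion law for small RS-II black holes by one order in $Hr_0$, for every $0<w<1$, with the bulk geometry solved consistently. For radiation the correction is positive and large, so the masses obtained from the Michel rate are underestimates when $f_H$ is small. Near $w_*\simeq0.1303$ the correction determines the qualitative behaviour and produces a threshold for runaway growth. Whether that threshold extends to $w=1/3$ is a question for five-dimensional numerical relativity, for which eq. (22) provides a test.

## Appendix: Evaluation of the coefficient

**Large $n$.** Let $\mathcal K=4(x^2-1)\partial_x^2+16x\,\partial_x+5$. Equation (11) becomes

$$(\mathcal K-\sigma_n)W=r\,p_r-\sigma_n^{-1}(10+4x\partial_x)(r\,p_\perp),$$

and iteration gives

$$W=-\frac{r\,p_r}{\sigma_n}-\frac{\mathcal K(r\,p_r)-(10+4x\partial_x)(r\,p_\perp)}{\sigma_n^2}+O(\sigma_n^{-3}).$$

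We insert the Taylor expansion of eq. (4) about the critical point. With $s=\sqrt{(1+w)/2}$, the result is $\Delta_n=\Lambda_1/\sigma_n-\Lambda_2/\sigma_n^2+O(\sigma_n^{-3})$, where

$$\Lambda_1=4r_{\rm cr}\hat\rho_{\rm cr}\frac{1+3w}{w},$$

$$\Lambda_2=12r_{\rm cr}\hat\rho_{\rm cr}\Big\{\frac{2+3w-3w^2}{6w}\Big[\frac{4(3-s-4s^2+5s^3)}{3(1+s)}+\frac w{s^2}\Big]+\frac43s(1-s)(4+4s-5s^2)\Big\}.$$

We use this for $n\ge3$, together with

$$\sum_{n\ge3}\frac1{\sigma_n}=\frac3{35},\qquad \sum_{n\ge3}\frac1{\sigma_n^2}=\frac{\pi^2}{64}-\frac19-\frac1{25}-\frac1{441}.$$

**Quadratures.** The remaining integrals were evaluated by hand. On $[1,r_{\rm cr}]$ we used the four-point Lobatto rule in $r$. The outer integrands are even analytic functions of $1/r$, and for these we used the six-point Gauss rule on $[-1/r_{\rm cr},1/r_{\rm cr}]$. At the interior nodes, eq. (4) gives the following values.

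| Rule | $r^{-2}$ ($w=1/3$) | $V$ | $r^{-2}$ ($w=0.1303$) | $V$ |
|---|---|---|---|---|
| Lobatto | 0.80510 | 0.84506 | 0.59242 | 0.70735 |
| Lobatto | 0.59196 | 0.66201 | 0.31442 | 0.45387 |
| Gauss | 0.43475 | 0.51469 | 0.20047 | 0.32467 |
| Gauss | 0.21860 | 0.28650 | 0.10080 | 0.18781 |
| Gauss | 0.02847 | 0.04266 | 0.01313 | 0.02968 |

The quantities entering eq. (20), evaluated at $r_{\rm cr}$, are as follows.

| Quantity | $w=1/3$ | $w=0.1303$ |
|---|---|---|
| $\nu$ | 2.6137 | 3.3909 |
| $\mathcal B_1$ | 0.3412 | −1.9344 |
| $\psi$ | 2.5079 | 2.7154 |
| $\mu_1$ | 1.3465 | 8.4547 |
| $r\mu_1'/2$ | 3.2777 | 13.6989 |
| Square bracket in eq. (20) | −2.524 | −23.921 |
| $I_1^-,\ I_1^+$ | 60.50, −0.8042 | 392.15, −0.4232 |
| $I_2^-,\ I_2^+$ | 298.6, −0.2079 | 5669, −0.03726 |
| $\Delta_1$ | 10.077 | 24.197 |
| $\Delta_2$ | 2.673 | 6.677 |
| $\Lambda_1,\ \Lambda_2$ | 60.34, 109.9 | 151.26, 278.1 |
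| $\sum_{n\ge3}\Delta_n$ | 5.080 | 12.734 |
| $c$ | **8.83** | **3.84** |

**Checks.** The large-$n$ formula, which involves no quadrature, gives $\Delta_2=2.62$ and $6.57$. These lie within 2% of the tabulated values. Scaling the difference as $\sigma_n^{-3}$ puts the error in the tail below $0.02$.

We also applied eq. (16) at the horizon instead of $r_{\rm cr}$, carrying the flux inwards with the continuity equation. This reproduces the square bracket in eq. (20) to the digits shown.

We estimate the total uncertainty in each value of $c$ to be below $0.1$. This is an estimate rather than a rigorous bound, but it is far smaller than $c(w_*)$, whose sign is all that the existence of the threshold requires.
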